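# Undecidability of substitution-closed relativized logic, and atoms in free cylindric algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle three problems in the theory of cylindric algebras.

1. For infinite $\alpha$, the variety $\mathsf D_\alpha$ of relativized set algebras with substitution-closed units has an undecidable equational theory. The corresponding first-order logic is undecidable with equality and decidable without it.
2. Tarski's conjecture holds: every atom of a finitely generated free cylindric algebra of infinite dimension is zero-dimensional.
3. Free three-dimensional cylindric algebras are atomless below a term describing a successor function. The proof is purely algebraic and settles the remaining case of Problem 4.14 of Henkin, Monk and Tarski.

## 1. Problems and results

A *unit* of dimension $\alpha$ is a nonempty set $V\subseteq{}^\alpha U$. Write $s(i/u)$ for the sequence $s$ with its $i$-th entry replaced by $u$. The algebra $\mathfrak P(V)$ is the Boolean algebra of all subsets of $V$, together with
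$$c_iX=\{s\in V: s(i/u)\in X\text{ for some }u\},\qquad d_{ij}=\{s\in V:s_i=s_j\}.$$
The unit $V$ is *diagonalizable* if $s(i/s_j)\in V$ for all $s\in V$ and $i,j<\alpha$.

The classes $\mathsf{Crs}_\alpha\supseteq\mathsf D_\alpha\supseteq\mathsf G_\alpha$ consist of the algebras embeddable in some $\mathfrak P(V)$, where $V$ is respectively arbitrary, diagonalizable, or a union of Cartesian powers.

A *general assignment model* is a pair $(M,V)$, where $M$ is a relational structure on $U$. Formulas are evaluated at members of $V$. The formula $\exists v_i\chi$ holds at $s$ if $\chi$ holds at some $s(i/u)\in V$.

We write $\mathsf{CA}_\alpha$ for the variety of cylindric algebras, and $\mathfrak{Fr}_X\mathsf K$ for the free algebra of $\mathsf K$ on $X$. For $i\ne j$ put $\mathsf s^i_jy=c_i(d_{ij}\cdot y)$. An element is *zero-dimensional* if every $c_i$ fixes it.

### 1.1 The decision problem

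Németi [12, 13] proved that the equational theories of $\mathsf{Crs}_\alpha$ and $\mathsf G_\alpha$ for $\alpha\le\omega$, and of $\mathsf D_n$ for finite $n$, are decidable. This work led to the guarded fragment. Banerjee and Khaled [3] gave a direct decidability proof for the diagonal-free version of $\mathsf{Crs}_\alpha$.

The case of $\mathsf D_\alpha$ with $\alpha$ infinite was left open, and Khaled and Németi [11] record it as open. This variety lies between two decidable classes, and the Resek–Thompson theorem [2] axiomatizes it by finitely many equation schemes. Nevertheless, it is undecidable.

**Theorem A.** *Let $\alpha$ be infinite.*

1. *The equational theory of $\mathsf D_\alpha$ is undecidable. The halting problem reduces to validity in $\mathsf D_\alpha$ of equations whose indices are all below $4$.*
2. *Over general assignment models with diagonalizable $\alpha$-dimensional units, validity of formulas with equality in the variables $v_0,\dots,v_3$ is undecidable.*
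3. *Over the same models, validity of formulas without equality in the variables $v_i$ $(i<\omega)$ is decidable.*

By (1) and [2], the equational theory of $\mathsf D_\omega$ is complete among recursively enumerable sets, just like classical first-order validity.

### 1.2 Tarski's conjecture

Let $\alpha$ be infinite and $1\le m<\omega$. Tarski proved that $\mathfrak{Fr}_m\mathsf{CA}_\alpha$ has exactly $2^m$ zero-dimensional atoms [8, Theorem 2.5.11]. He conjectured that it has no other atoms [8, Remark 2.5.12 and Problem 2.6].

Khaled and Németi [11] proved the analogous statement for representable cylindric algebras, for $\mathsf D_\alpha$ and for $\mathsf G_\alpha$. They also found an obstruction to their method in $\mathsf{CA}_\alpha$, and suggested that the conjecture might fail.

**Theorem B.** *Let $\alpha$ be infinite, $\mathsf K\subseteq\mathsf{CA}_\alpha$ any variety, and $X\neq\emptyset$. Then $\mathfrak{Fr}_X\mathsf K$ has no atom below $c_0(-d_{01})$, and all its atoms are zero-dimensional. In particular, $\mathfrak{Fr}_m\mathsf{CA}_\alpha$ has exactly $2^m$ atoms for $1\le m<\omega$.*

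### 1.3 Dimension three

Németi [12] used Gödel's incompleteness theorem to prove that $\mathfrak{Fr}_m\mathsf{CA}_n$ is not atomic for $m\geq1$ and $3\le n<\omega$. Andréka and Németi [1] extended this method to diagonal-free algebras. Problem 4.14 of [9] asks for an algebraic proof. Németi found one for $n\ge4$, and the case $n=3$ is recorded as open in [3].

For a variable $x$, put
$$r=c_2x,\qquad \varphi=\mathsf s^0_1\mathsf s^1_2r,\qquad\psi=\mathsf s^0_2r.$$
Write $c_{(3)}=c_0c_1c_2$ and define
$$\tau=c_{(3)}(-c_0r)\cdot-c_{(3)}\big(-c_1r\;+\;r\cdot\mathsf s^1_2r\cdot-d_{12}\;+\;r\cdot\psi\cdot-d_{02}\;+\;\varphi\cdot\psi\big).$$
If $r$ is read as $R(v_0,v_1)$, then $\varphi$ is $R(v_1,v_2)$ and $\psi$ is $R(v_2,v_1)$. So $\tau$ says that $R$ is a total, injective, non-surjective function with no cycles of length at most two. It holds of the successor function on $\omega$, so it is nonzero in the free algebra.

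**Theorem C.** *Let $x\in X$. For every nonzero $a\le\tau$ in $\mathfrak{Fr}_X\mathsf{CA}_3$, there is a zero-dimensional $z$ with $a\cdot z\ne0$ and $a\cdot-z\ne0$. Hence neither $\mathfrak{Fr}_X\mathsf{CA}_3$ nor its Boolean algebra of zero-dimensional elements is atomic.*

The proof uses no arithmetization or recursion theory. The theorem also cannot be obtained from essential undecidability, since $\tau$ has a decidable complete extension, namely the theory of successor.

The three proofs are independent of each other.

## 2. Proof of Theorem A

We use three published results.

- **Berger [4].** A *domino system* is a triple $(Q,H,K)$ with $Q$ finite and $H,K\subseteq Q^2$. A *tiling* is a map $g:\omega^2\to Q$ with $(g(i,j),g(i+1,j))\in H$ and $(g(i,j),g(i,j+1))\in K$ for all $i,j$. The halting problem reduces to the non-existence of a tiling. By König's lemma, a tiling exists if and only if all finite squares can be tiled.
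- **Howie [10].** Every non-injective self-map of a finite set is a composition of maps $[i/j]$. Here $[i/j]$ sends $i$ to $j\neq i$ and fixes everything else. Note that $s\circ[i/j]=s(i/s_j)$.
- **Grädel [7]; see also [6].** Satisfiability in the guarded fragment, with constant symbols allowed, is decidable.

The reduction exploits the variables that a formula does not mention. We force their values to be pairwise distinct. These values can then be substituted freely, and we build arbitrarily large grids on them.

### 2.1 Slices

Let $V$ be diagonalizable, $s\in V$ and $n<\omega$. The *tail* of $s$ is its restriction to $\alpha\setminus n$. The *slice* of $s$ is
$$W=\{a\in U^n: a\text{ followed by the tail of }s\text{ belongs to }V\}.$$
Quantifiers over $v_0,\dots,v_{n-1}$ do not change the tail. So formulas in these variables can be evaluated in $(M,W)$. Diagonalizability gives:

$(*)$ $W$ is closed under overwriting an entry by another entry or by a value of the tail.

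Until §2.4, take $n=4$ and write $x,y,z,w$ for $v_0,v_1,v_2,v_3$. Put
$$\Box\chi=\forall x\forall y\forall z\forall w\forall z\forall y\forall x\,\chi.$$
Part (a) of the next lemma resembles the spy-point technique of hybrid logic [5].

**Lemma 2.1.**

(a) *For $\chi$ in the variables $x,y,z,w$, the formula $\Box\chi$ holds at $s$ if and only if $\chi$ holds throughout $W$.*

(b) *If the tail of $s$ is not injective, then $(s_1,s_0,s_2,s_3)\in W$.*

*Proof.* (a) The "if" direction is clear. Conversely, let $a\in W$ and $u=s_4$. By $(*)$, the tuples
$$(s_0,s_1,s_2,s_3),\ (u,s_1,s_2,s_3),\ (u,u,s_2,s_3),\ (u,u,u,s_3),$$
$$(u,u,u,a_3),\ (u,u,a_2,a_3),\ (u,a_1,a_2,a_3),\ a$$
lie in $W$. Consecutive tuples differ at most in $x,y,z,w,z,y,x$, respectively. So $\Box\chi$ at $s$ implies $\chi$ at $a$.

(b) Suppose $s_j=s_k$ for distinct $j,k\ge4$. Copy coordinate $0$ into $j$, then $1$ into $0$, then $j$ into $1$, and finally $k$ into $j$. This swaps the first two entries and restores the tail. ∎

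### 2.2 The reduction

Fix a domino system $(Q,H,K)$. We use unary symbols $P_0,\dots,P_3$, binary symbols $F,L$, and ternary symbols $N$ and $R_q$ for $q\in Q$.

In the intended model, each element $b$ codes a finite list:

- $F(b,u)$ says that $u$ is not on the list.
- $L(b,u)$ says that $u$ is its last member.
- $N(b,u,u')$ says that $u'$ immediately follows $u$.

The following formula $\varepsilon$ describes $z$ as the result of appending $y$ to $x$:
$$\begin{aligned}L(z,y)&\wedge\forall w\,\big(F(x,w)\wedge w\ne y\to F(z,w)\big)\\&\wedge\forall w\,\big(L(x,w)\to N(z,w,y)\big)\\&\wedge\forall y\forall w\,\big(N(x,y,w)\to N(z,y,w)\big).\end{aligned}$$

Let $\theta$ be the conjunction of these six formulas:

1. $P_0(x)\wedge P_1(y)\wedge P_2(z)\wedge P_3(w)\wedge\Box\neg\big(P_1(x)\wedge P_0(y)\wedge P_2(z)\wedge P_3(w)\big)$
2. $\forall y\,F(x,y)$
3. $\Box\big(F(x,y)\to\exists z\,\varepsilon\big)$
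4. $\Box\bigvee_{q\in Q}\big(R_q(x,y,z)\wedge\bigwedge_{q'\ne q}\neg R_{q'}(x,y,z)\big)$
5. $\Box\big(N(x,y,z)\to\bigvee_{(q,q')\in H}(R_q(x,y,w)\wedge R_{q'}(x,z,w))\big)$
6. $\Box\big(N(x,y,z)\to\bigvee_{(q,q')\in K}(R_q(x,w,y)\wedge R_{q'}(x,w,z))\big)$

**Proposition 2.2.** *The formula $\theta$ is satisfiable in a model with a diagonalizable $\alpha$-dimensional unit if and only if $(Q,H,K)$ has a tiling.*

*Proof.* Suppose $\theta$ holds at $s$, and let $W$ be the slice of $s$. By (1) and Lemma 2.1(a), we have $(s_1,s_0,s_2,s_3)\notin W$. By Lemma 2.1(b), the elements $u_i=s_{4+i}$, for $i<\omega$, are pairwise distinct. By $(*)$, if $b$ occurs in a tuple of $W$, then $(b,u_i,u_j,u_k)\in W$ for all $i,j,k$.

We construct elements $b_m$, each occurring in a tuple of $W$, such that

- $F(b_m,u_i)$ for all $i\ge m$;
- $L(b_m,u_{m-1})$ if $m\ge1$;
- $N(b_m,u_i,u_{i+1})$ whenever $i+1<m$.

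By (2), we may take $b_0=s_0$.

Given $b_m$, apply (3) at $(b_m,u_m,u_m,u_m)$. This gives $b_{m+1}$ such that $(b_m,u_m,b_{m+1},u_m)$ lies in $W$ and satisfies $\varepsilon$. All tuples $(b_m,u_i,b_{m+1},u_j)$ lie in $W$. So the universal quantifiers in $\varepsilon$ can be instantiated by any of the $u_i$. The four conjuncts of $\varepsilon$ give, in order:

- $L(b_{m+1},u_m)$;
- $F(b_{m+1},u_i)$ for $i>m$, because $u_i\ne u_m$;
- $N(b_{m+1},u_{m-1},u_m)$ if $m\ge1$;
- $N(b_{m+1},u_i,u_{i+1})$ for $i+1<m$.

This completes the construction.

For $i,j<m$, let $g(i,j)$ be the tile $q$ with $R_q(b_m,u_i,u_j)$. It exists and is unique by (4). Apply (5) at $(b_m,u_i,u_{i+1},u_j)$ and (6) at $(b_m,u_j,u_{j+1},u_i)$. These show that $g$ tiles the $m\times m$ square. Since $m$ is arbitrary, a tiling exists.

Conversely, let $g$ be a tiling. Take a set $U$ of cardinality $|\alpha|$ and a bijection $\ell$ from $U$ onto the set of finite repetition-free lists over $U$. Give $F,L,N$ their intended meanings, with $b$ coding $\ell(b)$. Let $p_b(u)$ be the position of $u$ in $\ell(b)$, or $0$ if $u$ does not occur there. Define
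$$R_q(b,u,u')\iff g(p_b(u),p_b(u'))=q.$$

Choose an injective $s\in{}^\alpha U$ such that $\ell(s_0)$ is empty and $\ell(s_2)$ is not $\ell(s_1)$ followed by $s_0$. Put $P_i=\{s_i\}$. Let $s'$ be $s$ with its first two entries swapped, and put
$$V={}^\alpha U\setminus\{s'\}.$$
This unit is diagonalizable, because $s'$ is injective and $t(i/t_j)$ is never injective for $i\ne j$. The slice of $s$ is $W=U^4\setminus\{(s_1,s_0,s_2,s_3)\}$.

Conjuncts (1), (2), (4), (5) and (6) hold at $s$ by construction. For (3), let $(b,u,a_2,a_3)\in W$ with $F(b,u)$, and let $b'$ code $\ell(b)$ followed by $u$. By the choice of $s_2$, the tuple $(b,u,b',a_3)$ lies in $W$. It satisfies $\varepsilon$ classically. Since $\varepsilon$ is a conjunction of universal formulas, it also satisfies $\varepsilon$ in $(M,W)$. ∎

With Berger's theorem, this proves Theorem A(2).

### 2.3 Passing to equations

Let $\sigma:4\to4$ be non-injective, and extend it by the identity to $\alpha$. By Howie's theorem there is a composition $\mathsf s_\sigma$ of operations $\mathsf s^i_j$, with $i,j<4$, such that
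$$\mathsf s_\sigma Y=\{t\in V:t\circ\sigma\in Y\}$$
for every diagonalizable $V$ and every $Y\subseteq V$.

Take an algebraic variable $x_R$ for each relation symbol $R$. Translate $R(v_{i_0},\dots,v_{i_k})$ as $\mathsf s_\sigma x_R$, where $\sigma$ is the list $(i_0,\dots,i_k)$ padded to length four by repeating $i_k$. All ranks are at most three, so $\sigma$ is non-injective. Translate $v_i=v_j$ as $d_{ij}$, the quantifier $\exists v_i$ as $c_i$, and connectives as Boolean operations. This turns $\theta$ effectively into a term $\theta^*$ with indices below $4$.

Suppose $\theta$ holds at $s$ in $(M,V)$. Evaluate $x_R$ as $\{t\in V:R(t_0,\dots,t_k)\}$. Then $s\in\theta^*$.

Conversely, suppose $s\in\theta^*$ under some evaluation in $\mathfrak P(V)$, with $V$ diagonalizable. Declare $R(a_0,\dots,a_k)$ true if this tuple, padded in the same way and followed by the tail of $s$, belongs to $x_R$. By induction, each subformula of $\theta$ agrees with its translation at every member of $V$ with that tail. So $\theta$ holds at $s$.

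Therefore $\mathsf D_\alpha\models\theta^*=0$ if and only if there is no tiling. This proves Theorem A(1).

### 2.4 Without equality

For $C\subseteq U$, call $W\subseteq U^n$ *$C$-closed* if, for every $a\in W$ and $i<n$, it contains all $n$-tuples over $\{a_j:j\ne i\}\cup C$.

**Lemma 2.3.** *An equality-free formula $\chi$ in $v_0,\dots,v_{n-1}$, where $n\geq1$, is satisfiable over a diagonalizable $\alpha$-dimensional unit if and only if it is satisfiable in some $(M,W)$ in which $W\subseteq U^n$ is $\{c\}$-closed for some $c\in U$.*

*Proof.* For the forward direction, the slice of $s$ is $\{s_n\}$-closed. This follows by applying Howie's theorem to the self-maps of $n+1$ that fix $n$ and omit $i$ from their range.

For the converse, replace $c$ by a set $C=\{e_j:n\le j<\alpha\}$ of distinct copies. Pull back the relations of $M$, and the set $W$, along the map that collapses $C$ to $c$. Call the result $(M',W')$. Then $W'$ is $C$-closed. By induction, the collapsing map preserves and reflects equality-free formulas. So $\chi$ is satisfiable in $(M',W')$.

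Let $e=(e_j)_{n\le j<\alpha}$, and put
$$V=\{(a^\frown e)\circ\sigma:\ a\in W',\ \sigma:\alpha\to\alpha\text{ is the identity or is not surjective}\}.$$
This unit is diagonalizable. It remains to show that its slice with tail $e$ is exactly $W'$.

Suppose $a'^\frown e=(a^\frown e)\circ\sigma$, with $a\in W'$ and $\sigma$ not surjective. If $a^\frown e$ is not injective, then some $a_i$ lies in $\{a_j:j\ne i\}\cup C$. If it is injective, then $\sigma$ fixes every $j\ge n$, and so omits some $i<n$. In both cases $a'$ is a tuple over $\{a_j:j\ne i\}\cup C$. Hence $a'\in W'$. ∎

Now treat $W$ as a relation symbol and $c$ as a constant. Being $\{c\}$-closed is a finite conjunction of guarded sentences $\forall\bar v\,(W(\bar v)\to W(\bar t))$. Satisfiability of $\chi$ in $(M,W)$ is expressed by $\exists\bar v\,(W(\bar v)\wedge\chi^W)$, where $\chi^W$ guards every quantifier by $W(\bar v)$. Grädel's theorem gives Theorem A(3). ∎

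## 3. Proof of Theorem B

We use these elementary facts about cylindric algebras [8, §§1.2–1.5]. Throughout, $i\ne j$ and $k,l\notin\{i,j\}$.

- The operation $c_k$ fixes both $d_{ij}$ and $-d_{ij}$.
- The operation $\mathsf s^i_j$ is a Boolean endomorphism that commutes with $c_k$ and fixes $d_{kl}$.
- We have $d_{ij}\cdot\mathsf s^i_jy=d_{ij}\cdot y$.
- The element $\nu=c_i(-d_{ij})$ does not depend on $i,j$.

Step 2 below adapts an idea from [11, Proposition 4.1], where the generators of a set algebra are altered on a diagonal. We use endomorphisms of the free algebra, so no representation is needed.

Let $0\ne a\le\nu$ in $\mathfrak{Fr}_X\mathsf K$. Fix a term for $a$, choose distinct indices $i,j$ not occurring in it, and put $d=d_{ij}$.

**Step 1: $a\cdot-d\ne0$.** Let $h$ be the endomorphism with $h(x)=\mathsf s^i_jx$ for all $x\in X$. Since $\mathsf s^i_j$ preserves every operation in the term for $a$, we have $h(a)=\mathsf s^i_ja$. If $a\le d$, then
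$$c_ia=\mathsf s^i_ja=h(a)\le h(d)=d.$$
Thus $c_ia\cdot-d=0$. Applying $c_i$ gives $c_ia\cdot\nu=0$, which contradicts $0\ne a\le\nu$.

**Step 2: $a$ is not an atom.** Fix $x\in X$. Let $g_0,g_1$ be the endomorphisms that fix the other generators and satisfy
$$g_0(x)=x\cdot-d,\qquad g_1(x)=x+d.$$
For $k\notin\{i,j\}$ we have $c_ky\cdot-d=c_k(y\cdot-d)$. So the equivalence relation $y\cdot-d=y'\cdot-d$ is respected by every operation in the term for $a$. Hence
$$g_0(a)\cdot-d=g_1(a)\cdot-d=a\cdot-d\ne0.$$
Put $b=c_i(d\cdot x)$. Then $g_0(b)=0$ and $g_1(b)=c_id=1$. It follows that $g_0(a\cdot-b)=g_0(a)\ne0$ and $g_1(a\cdot b)=g_1(a)\ne0$. So both $a\cdot-b$ and $a\cdot b$ are nonzero.

**Step 3: atoms are zero-dimensional.** By Step 2, every atom $a$ lies below $-\nu$. For any $i\ne j$, the element $-\nu$ is fixed by $c_i$ and lies below $d_{ij}$. Thus $a\le c_ia\le d_{ij}$, and so $c_ia=d_{ij}\cdot\mathsf s^i_ja=a$.

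The count of $2^m$ atoms now follows from Tarski's theorem quoted in §1.2. ∎

## 4. Proof of Theorem C

Fix a term $a$ with $0\ne a\le\tau$ in the free algebra. We take a model of $a$ and enlarge it in two ways. Both enlargements still satisfy $a$, but a further term distinguishes them.

### 4.1 Frames and vertices

A *frame* is a structure $(S,T_i,E_{ij})_{i,j<3}$ satisfying:

- **(F1)** The $T_i$ are pairwise commuting equivalence relations.
- **(F2)** $E_{ii}=S$, and $E_{ij}=T_k[E_{ik}\cap E_{kj}]$ for $k\notin\{i,j\}$.
- **(F3)** For $i\ne j$, each $T_i$-class contains exactly one point of $E_{ij}$.

We use three standard facts [8, §§2.3, 2.4 and 2.7].

- The subsets of a frame form a $\mathsf{CA}_3$, with $c_iY=T_i[Y]$ and $d_{ij}=E_{ij}$.
- The Stone space of a $\mathsf{CA}_3$ carries a frame for which the Stone map, onto the clopen sets, preserves all operations.
- Every $\mathsf{CA}_3$ is a subdirect product of simple algebras. In a simple one, $c_{(3)}y=1$ whenever $y\ne0$.

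Choose a simple quotient of the free algebra in which $a\ne0$, and let $S$ be its Stone frame. We identify terms with their values, which are clopen subsets of $S$. Then $c_{(3)}a=1$ and $\tau=1$, so
$$c_1r=1,\quad r\cdot\mathsf s^1_2r\le d_{12},\quad r\cdot\mathsf s^0_2r\le d_{02},\quad\varphi\cdot\psi=0,\quad c_0r\ne1.\tag{4.1}$$
Since $r=c_2r$, we have $c_2\mathsf s^1_2r=c_1r$. Therefore
$$c_1\psi=\mathsf s^0_2c_1r=1,\qquad c_2\varphi=\mathsf s^0_1c_1r=1.\tag{4.2}$$

Let $O=E_{01}\cap E_{02}\cap E_{12}$. Any two of these three diagonals already intersect in $O$. For $\{i,j,k\}=\{0,1,2\}$, every class of the equivalence relation $T_iT_j$ contains exactly one point of $O$:

- For existence, move along $T_j$ into $E_{jk}$, and then along $T_i$ into $E_{ik}$. The second move stays inside $E_{jk}$.
- For uniqueness, suppose $o\,T_i\,y\,T_j\,o'$ with $o,o'\in O$. Then $y\in E_{jk}\cap E_{ik}=O$, so $o=y=o'$ by (F3).

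Let $\pi_k(y)$ be the point of $O$ in the $T_iT_j$-class of $y$. We call $\pi_0y,\pi_1y,\pi_2y$ the *vertices* of $y$. They have these properties.

- Moving along $T_i$ preserves $\pi_k$ for $k\ne i$.
- If $y\in E_{ij}$, then $\pi_iy=\pi_jy$. Indeed, by (F2), $y$ is $T_k$-related to a point of $O$, where $k$ is the third index.
- Each $\pi_k$ is continuous, since $\pi_k^{-1}(p)=c_ic_jp$ for clopen $p\subseteq O$.

In particular, a point with three distinct vertices lies in
$$\delta=-d_{01}\cdot-d_{02}\cdot-d_{12}.$$

Write $y[i/j]$ for the point of $E_{ij}$ in the $T_i$-class of $y$. Its vertices are those of $y$, with the $i$-th replaced by the $j$-th. Also, $y\in\mathsf s^i_jY$ if and only if $y[i/j]\in Y$.

**Lemma 4.1.** *The rule $f(\pi_0y)=\pi_1y$, for $y\in r$, defines an injective, non-surjective map $f:O\to O$. Moreover,*
$$y\in\varphi\Rightarrow\pi_2y=f(\pi_1y),\qquad y\in\psi\Rightarrow\pi_1y=f(\pi_2y).$$

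*Proof.* Let $y,z\in r$ with $\pi_0y=\pi_0z$. Put $y'=y[2/1]\in r\cap E_{12}$. There is $w$ with $y'\,T_1\,w\,T_2\,z$. Then $w\in r\cdot\mathsf s^1_2r\subseteq E_{12}$, so $w=y'$ by (F3). Hence $y\,T_2\,z$, and $\pi_1y=\pi_1z$. Thus $f$ is well defined. The same argument with $0$ and $1$ interchanged proves injectivity.

The map is total because $c_1r=1$. If $y\notin c_0r=c_0c_2r$, then $\pi_1y$ is outside its range. The last two assertions follow from the description of $y[i/j]$. ∎

Choose $o_0\in O$ outside the range of $f$, and put $o_n=f^n(o_0)$. These points are pairwise distinct. Define terms
$$q_1=r,\qquad q_{k+1}=c_2(\mathsf s^1_2q_k\cdot\psi\cdot\delta).$$

**Lemma 4.2.** *Let $k\ge1$.*

(a) *If $y\in q_k$, then $\pi_1y=f^k(\pi_0y)$.*

(b) *For every $i<\omega$ there is $b\in q_k\cdot\varphi\cdot\delta$ with $\pi_0b=o_i$ and $\pi_1b=o_{i+k}$.*

*Proof.* Part (a) follows by induction from Lemma 4.1.

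For (b), we first find $y\in q_k$ with $\pi_0y=o_i$. For $k=1$, use the totality of $f$. Given such a $y\in q_k$, use (4.2) to choose $w\in\psi$ with $w\,T_1\,y[2/1]$. Then $w\in\mathsf s^1_2q_k$. Its vertices are $o_i,o_{i+k+1},o_{i+k}$, so $w\in\delta$. Thus $w\in q_{k+1}$, which completes the induction.

Now use (4.2) to choose $b\in\varphi$ with $b\,T_2\,y$. Then $b\in q_k$. Its vertices are $o_i,o_{i+k},o_{i+k+1}$, so $b\in\delta$. ∎

### 4.2 A recurrence lemma

Let $\Sigma$ be the finite set of subterms of $c_{(3)}a$, $\varphi$, $\psi$ and $\delta$. Let $\Sigma_2$ consist of $d_{01}$ and all members of $\Sigma$ of the form $c_2\rho$.

A *colour* is a product that contains, for each member of $\Sigma_2$, either that member or its complement. There are finitely many colours, say $n$, and each point of $S$ has exactly one.

Write $b\approx e$ if $b$ and $e$ have the same colour, $\pi_0b=\pi_0e$, and $\pi_1b=\pi_1e$. This is an equivalence relation containing $T_2$.

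**Lemma 4.3.** *There are $k\ge2$ and points $b\approx e$ with $b\in q_k\cdot\varphi\cdot\delta$ and $e\notin q_k$.*

*Proof.* Suppose not. For $k\ge2$, let $Z_k$ be the set of pairs $(b,e)$ of points of equal colour such that
$$b\in q_k\cdot\varphi\cdot\delta,\qquad e\notin q_k,\qquad\pi_0b=\pi_0e.$$
This is a closed subset of $S\times S$. By assumption, $\pi_1b\ne\pi_1e$ for each $(b,e)\in Z_k$, so a clopen set separates these two vertices. By compactness, there is a finite partition $\mathcal P_k$ of $O$ such that $\pi_1b$ and $\pi_1e$ lie in different blocks for every $(b,e)\in Z_k$.

We now use Poincaré's recurrence argument. Let $\mu$ be a translation-invariant, finitely additive probability measure on all subsets of $\omega$, for example one given by a Banach limit. Finite sets have measure zero. If $\mu(I)>0$, then $\mu(I\cap(I+d))>0$ for some $d\ge1$. Otherwise the infinitely many translates of $I$ would have equal positive measure and pairwise null intersections.

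Put $k_0=2$ and $J_0=\omega$. Given $k_l$ and a set $J_l$ of positive measure, choose $I_l\subseteq J_l$ of positive measure such that all $o_j$ with $j\in I_l$ lie in one block of $\mathcal P_{k_l}$. Then choose $d_l\ge1$ such that
$$J_{l+1}=I_l\cap(I_l+d_l)$$
has positive measure, and put $k_{l+1}=k_l+d_l$.

Since $J_n$ is infinite, there is $i\ge0$ with $i+k_n\in J_n$. Downward induction gives $i+k_l\in I_l\subseteq J_l$ for all $l<n$. Since $J_m\subseteq I_l$ for $l<m$, we obtain
$$i+k_l,\ i+k_m\in I_l\qquad(l<m\le n).\tag{4.3}$$

For each $l\le n$, use Lemma 4.2(b) to choose $b_l\in q_{k_l}\cdot\varphi\cdot\delta$ with $\pi_0b_l=o_i$ and $\pi_1b_l=o_{i+k_l}$. Two of these $n+1$ points have the same colour, say $b_l$ and $b_m$ with $l<m$. By Lemma 4.2(a), $b_m\notin q_{k_l}$. So $(b_l,b_m)\in Z_{k_l}$. But (4.3) puts $\pi_1b_l$ and $\pi_1b_m$ in the same block of $\mathcal P_{k_l}$, a contradiction. ∎

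### 4.3 Two enlargements

The following construction is a simultaneous form of the *dilation* of [9, §3.2]. For $\eta\in\{\varphi,\psi\}$, let $S^\eta$ be the disjoint union of $S$ and the set of new points
$$\{(b,e)\in S\times S:\ b\in\eta\cdot\delta,\ b\approx e\}.$$
Define $h_0,h_1,h_2:S^\eta\to S$ to be the identity on $S$, and put
$$h_0(b,e)=h_1(b,e)=b,\qquad h_2(b,e)=e.$$
Declare $y\,T_i\,z$ in $S^\eta$ if and only if $h_iy\,T_i\,h_iz$ in $S$. Keep $E_{ij}$ unchanged for $i\ne j$, and put $E_{ii}=S^\eta$.

Evaluate each variable as the $h_0$-preimage of its value in $S$. Write $[\rho]_\eta$ for the resulting value of a term $\rho$. An unbracketed term still denotes its value in $S$.

Extend the vertex maps by $\pi_ky=\pi_kh_0y$. By the definition of $\approx$, we have $\pi_ky=\pi_kh_iy$ whenever $i\ne k$.

**Lemma 4.4.** *The structure $S^\eta$ is a frame, and $[\rho]_\eta=h_0^{-1}(\rho)$ for all $\rho\in\Sigma$. If $\rho$ belongs to $\Sigma_2$ or is a colour, then $[\rho]_\eta=h_0^{-1}(\rho)=h_2^{-1}(\rho)$.*

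*Proof.* The $T_i$ are clearly equivalence relations. Let $\{i,j,k\}=\{0,1,2\}$. Both $T_i$ and $T_j$ preserve $\pi_k$. Conversely, if $\pi_ky=\pi_kz$, then $h_iy\,T_i\,w\,T_j\,h_jz$ for some $w\in S$, and so $y\,T_i\,w\,T_j\,z$. Thus $T_iT_j$ is the kernel of $\pi_k$, and by symmetry so is $T_jT_i$. This proves (F1).

Condition (F3) is inherited from $S$, because every $T_i$-class meets $S$ in an old class.

For (F2), let $k\notin\{i,j\}$. A point $y$ lies in $T_k[E_{ik}\cap E_{kj}]$ if and only if $h_ky\in E_{ij}$. This gives the required condition when $i=j$ or $y\in S$. If $i\ne j$ and $y=(b,e)$ is new, then $h_ky\notin E_{ij}$, because $b\in\delta$ and $e$ agrees with $b$ on $d_{01}$. So (F2) holds.

We prove $[\rho]_\eta=h_0^{-1}(\rho)$ by induction on $\rho\in\Sigma$. Variables and Boolean operations are immediate. Diagonals follow from $b\in\delta$.

Consider $c_i\rho\in\Sigma$. For every $y$, the points $h_0y$ and $h_iy$ agree on $c_i\rho$. For $i=2$, this is because they have the same colour.

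- If $h_0y\in c_i\rho$, then $h_iy\in c_i\rho$. So $y$ is $T_i$-related to an old point of $\rho$, and $y\in[c_i\rho]_\eta$.
- If $y\,T_i\,z$ with $z\in[\rho]_\eta$, then $h_0z\in\rho$. Hence $h_iz$, then $h_iy$, and finally $h_0y$ belong to $c_i\rho$.

The last assertion holds because $h_0y$ and $h_2y$ have the same colour. ∎

### 4.4 Distinguishing the enlargements

Take $k,b,e$ from Lemma 4.3, and let $\gamma$ be the colour of $b$. Put
$$\zeta=\gamma\cdot\varphi\cdot c_1(\gamma\cdot\varphi\cdot q_k)\cdot-q_k.$$

**Lemma 4.5.** $[\zeta]_\varphi\ne\emptyset$.

*Proof.* We first show that $[q_l]_\varphi=h_2^{-1}(q_l)$ for all $l\geq1$. For $l=1$, this holds because $r\in\Sigma_2$.

Assume it for $l$. No new point of $S^\varphi$ lies in $[\psi]_\varphi$, since $\varphi\cdot\psi=0$. For an old point $w$, membership in $[\mathsf s^1_2q_l]_\varphi$ is decided at the old point $w[1/2]$. So $\mathsf s^1_2q_l\cdot\psi\cdot\delta$ has exactly the same value in $S^\varphi$ as in $S$. Its $T_2$-closure in $S^\varphi$ is $h_2^{-1}(q_{l+1})$, as required.

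Now consider the new point $y=(b,e)$. It lies in $[\gamma\cdot\varphi]_\varphi$, and it is $T_1$-related to $b\in[\gamma\cdot\varphi\cdot q_k]_\varphi$. It is outside $[q_k]_\varphi$, because $h_2y=e\notin q_k$. Hence $y\in[\zeta]_\varphi$. ∎

**Lemma 4.6.** $[\zeta]_\psi=\emptyset$.

*Proof.* Suppose $y\in[\gamma\cdot\varphi]_\psi$ and $y\,T_1\,z$, where $z\in[\gamma\cdot\varphi\cdot q_k]_\psi$. We must show that $y\in[q_k]_\psi$.

The points $y$ and $z$ agree on $\pi_0$ and $\pi_2$. Since $h_0y,h_0z\in\varphi$, Lemma 4.1 gives
$$f(\pi_1y)=\pi_2y=\pi_2z=f(\pi_1z).$$
As $f$ is injective, they also agree on $\pi_1$. Both $h_2y$ and $h_2z$ have colour $\gamma$, so $h_2y\approx h_2z$.

Since $k\ge2$, there is $w\in[\mathsf s^1_2q_{k-1}\cdot\psi\cdot\delta]_\psi$ with $w\,T_2\,z$. Then $h_0w\in\psi\cdot\delta$, and
$$h_0w\approx h_2w\approx h_2z\approx h_2y.$$
Consequently $w'=(h_0w,h_2y)$ is a point of $S^\psi$. It lies in $[\psi\cdot\delta]_\psi$ by Lemma 4.4. It lies in $[\mathsf s^1_2q_{k-1}]_\psi$ because that set is $T_1$-closed and $w'\,T_1\,w$. Finally, $w'\,T_2\,y$. Hence $y\in[q_k]_\psi$. ∎

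By Lemma 4.4, the subsets of each enlargement form a $\mathsf{CA}_3$ in which $c_{(3)}a=1$.

In $S^\varphi$ we have $\zeta\ne0$. Since $c_{(3)}(a\cdot c_{(3)}\zeta)=c_{(3)}a\cdot c_{(3)}\zeta$, it follows that $a\cdot c_{(3)}\zeta\ne0$ there.

In $S^\psi$ we have $\zeta=0$, so $a\cdot-c_{(3)}\zeta=a\ne0$ there.

Both terms are therefore nonzero in $\mathfrak{Fr}_X\mathsf{CA}_3$. The element $c_{(3)}\zeta$ is zero-dimensional, as is $\tau$. This proves Theorem C. ∎
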